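\documentclass[11pt]{article}
\usepackage{a4,amssymb,amsthm,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{prob}{Problem}
\newtheorem{quest}{Question}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\one}{{\mathbf 1}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{On embedded eigenvalues of perturbed Stark operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite set $S\subset\R$, let $a_*(S)$ be the infimum of $\limsup_{x\to\infty}\sqrt x\,|q(x)|$ over the potentials $q$ for which $-u''-xu+qu=Eu$ has an $L^2$ solution for every $E\in S$. We prove that
\begin{gather*}
\max_{\#S=N}a_*(S)=\frac{\pi N}{4W_N}\sim\frac{\sqrt\pi}{2}\sqrt N,
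\qquad
\inf_{\#S=N}a_*(S)\sim\frac{\pi}{4}\sqrt N,
\end{gather*}
where $W_N$ is the mean distance from the origin after $N$ unit steps of a uniform random walk in the plane. Both results come from an exact formula for $a_*(S)$. For the backgrounds $-x^\alpha$, $0<\alpha<2$, the corresponding quantity has order $\sqrt N$ for every set of $N$ energies. This answers two questions of Liu, and disproves his conjecture that for arbitrary energies the exponent $1$ in his upper bound $O(N)$ is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Classical results on embedded eigenvalues}

Von Neumann and Wigner \cite{vNW} discovered that an oscillating potential $V(x)=O(1/x)$ can give the operator $-d^2/dx^2+V$ a positive eigenvalue. Suppose that $\limsup x|V(x)|=a$. Atkinson and Everitt \cite{AE} proved that each such eigenvalue is at most $4a^2/\pi^2$, and used square waves to show that this is optimal. Kiselev, Last and Simon \cite{KLS} bounded the sum of the eigenvalues by $a^2/2$, and Remling \cite{Remling} showed that no smaller power of them need be summable. For recent sharp results in the discrete setting, see Chu, Liu and Lyu \cite{CLL}.

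This paper concerns the equation
\begin{gather}\label{eq}
-u''-x^\alpha u+qu=Eu,\qquad (x>0),
\end{gather}
where $0<\alpha<2$ is fixed and $q$ is real and locally integrable on $[0,\infty)$. The case $\alpha=1$ is the Stark operator, which describes a particle in a constant electric field. For $q=0$ the spectrum is absolutely continuous and fills the real line. Naboko and Pushnitskii \cite{NP} embedded rationally independent sets of eigenvalues in it by decaying perturbations. The critical size of the perturbation is measured by
\begin{gather*}
a(q)=\limsup_{x\to\infty}x^{1-\alpha/2}|q(x)|.
\end{gather*}
Let $\mathcal E(q)$ be the set of real $E$ for which \eqref{eq} has a nonzero solution in $L^2(0,\infty)$. For a set $S=\{E_1,\dots,E_N\}$ of $N$ distinct real numbers, put
\begin{gather*}
a_*(S)=\inf\{a(q):S\subset\mathcal E(q)\}.
\end{gather*}
The infimum is unchanged if all the solutions must satisfy a given boundary condition at $0$ (see Section 6). So $a_*(S)$ is the cost of making the points of $S$ eigenvalues of one self-adjoint operator.

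\subsection{The estimates and questions of Liu}

The best previous estimates are the following.

\begin{thm}[Liu \cite{Liu1,Liu2}]\label{liu}
A single energy has $a_*(\{E\})=\frac\pi4(2-\alpha)$. Every set $S$ of $N$ energies satisfies
\begin{gather*}
\frac{2-\alpha}{\sqrt2}\sqrt N\le a_*(S)\le(2-\alpha)N.
\end{gather*}
If $\alpha>2/3$ and $N\ge2$, there is an arithmetic progression $S$ of length $N$ with $a_*(S)\le48(2-\alpha)\sqrt{N\log N}$.
\end{thm}

The gap between $\sqrt N$ and $N$ led Liu \cite{Liu2} to pose two questions.

\begin{quest}
What is the least $\gamma$ such that, for each $N$, \emph{some} set $S$ of $N$ energies has $a_*(S)\ll N^\gamma$?
\end{quest}

\begin{quest}
What is the least $\gamma$ such that \emph{every} set $S$ of $N$ energies has $a_*(S)\ll N^\gamma$?
\end{quest}

Theorem \ref{liu} gives $\gamma=1/2$ in Question 1 when $\alpha>2/3$, and Liu expected the same answer for all $\alpha$. For Question 2 he conjectured that $\gamma=1$.

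\subsection{New estimates for $N$ eigenvalues}

Our first result shows that the answer to both questions is $\gamma=1/2$, for every $\alpha$. In particular the conjecture is false.

\begin{thm}\label{order}
Let $0<\alpha<2$. Every set $S$ of $N$ energies satisfies
\begin{gather*}
\frac\pi4(2-\alpha)\sqrt N\le a_*(S)\le400(2-\alpha)\sqrt N.
\end{gather*}
\end{thm}

Call $\alpha$ \emph{exceptional} if it is one of the numbers $2/3,\,2/5,\,2/7,\dots$. For all other $\alpha$, and so for the Stark operator itself, we solve the extremal problem behind Question 2 exactly. Let $\T=\R/2\pi\Z$, give every compact group its Haar probability measure, and put
\begin{gather*}
W_N=\int_{\T^N}|e^{i\beta_1}+\dots+e^{i\beta_N}|\,d\beta.
\end{gather*}
The central limit theorem gives $W_N\sim\frac12\sqrt{\pi N}$.

\begin{thm}\label{sharp}
$(i)$ If $\alpha$ is not exceptional, then for every $N\ge1$
\begin{gather*}
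\max_{\#S=N}a_*(S)=\frac\pi4(2-\alpha)\frac{N}{W_N}.
\end{gather*}
The maximum is attained by every rationally independent set.

$(ii)$ If $2/3<\alpha<2$, then as $N\to\infty$
\begin{gather*}
\inf_{\#S=N}a_*(S)=\Big(\frac\pi4+o(1)\Big)(2-\alpha)\sqrt N.
\end{gather*}
The same asymptotic formula holds for $a_*(S)$ when $S$ is any arithmetic progression of length $N$.
\end{thm}

Thus for large $N$ and non-exceptional $\alpha$, the location of the energies changes their cost by a factor of at most $2/\sqrt\pi+o(1)$, where $2/\sqrt\pi=1.128\ldots$

\subsection{What does a given set of energies cost?}

For $n\in\Z^N$ write $p_m(n)=\sum_jn_jE_j^m$, so that $p_0(n)=\sum_jn_j$. Define
\begin{gather*}
\Lambda=\Big\{n\in\Z^N:\ p_m(n)=0\text{ for all integers }0\le m<\frac1\alpha+\frac12\Big\},\\
G=\{g\in\T^N:\ e^{in\cdot g}=1\text{ for all }n\in\Lambda\}.
\end{gather*}
By duality, $\int_Ge^{in\cdot g}dg$ equals $1$ for $n\in\Lambda$ and $0$ otherwise. The values $m=0$ and $m=1$ always occur in the definition of $\Lambda$. Hence $G$ contains the circle $\{t\one\}$, where $\one=(1,\dots,1)$, and the unit vectors $e_1,\dots,e_N$ lie in distinct cosets of $\Lambda$. Let $\Delta$ be the set of $\lambda\in[0,1]^N$ with $\sum_j\lambda_j=1$, and put
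\begin{gather*}
\Phi(S)=\min_{\lambda\in\Delta}\ \max_{\beta\in\T^N}\ \int_G\Big|\sum_{j=1}^N\lambda_je^{i(g_j+\beta_j)}\Big|\,dg.
\end{gather*}

\begin{thm}\label{formula}
For every $0<\alpha<2$ and every nonempty finite $S\subset\R$,
\begin{gather*}
a_*(S)\ge\frac{\pi(2-\alpha)}{4\,\Phi(S)}.
\end{gather*}
Equality holds if $\alpha$ is not exceptional.
\end{thm}

The lower bound refines the Pr\"ufer variable arguments of \cite{AE,KLS,Liu1}. The upper bounds need a new construction. The potentials in \cite{Liu2}, like those of Simon \cite{Simon} and Remling \cite{Remling}, are sums with one sine wave for each energy. For independent energies such a sum has a maximum of order $N$, however the phases are chosen. We use a bounded nonlinear function of the sum, and we change the phases from one interval to the next, so that each energy needs to be served only on average. Jensen's formula shows that the gains on different intervals add up.

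\section{The logarithm of the amplitude}

Throughout the paper we write
\begin{gather*}
\tau=1-\frac\alpha2,\qquad q(x)=x^{-\tau}\sigma(x),
\end{gather*}
so that $a(q)=\limsup|\sigma(x)|$. We assume that $\sigma$ is bounded for $x\ge x_0$, where $x_0\ge1$ and $x_0^\alpha>2\max_j|E_j|$.

\subsection{A first order system}

For $x\ge x_0$ put
\begin{gather*}
k_j(x)=\sqrt{x^\alpha+E_j},\qquad\varphi_j(x)=2\int_{x_0}^xk_j(y)\,dy,\qquad\varphi=(\varphi_1,\dots,\varphi_N).
\end{gather*}
Let $u$ be a real solution of \eqref{eq} with $E=E_j$. Then $w=k_j^{1/2}u$ satisfies
\begin{gather*}
\Big(\frac{w'}{k_j}\Big)'=-k_jw+\frac{q+r_j}{k_j}\,w,\qquad r_j=-k_j^{1/2}\big(k_j^{-1/2}\big)''=O(x^{-2}).
\end{gather*}
Put $z=e^{-i\varphi_j/2}(w-iw'/k_j)$. Then
\begin{gather}\label{u}
u=k_j^{-1/2}\Re\big(ze^{i\varphi_j/2}\big),
\end{gather}
and $z'=-i(q+r_j)k_j^{-1}we^{-i\varphi_j/2}$. Since $k_j\sim x^{\alpha/2}$, equation \eqref{eq} is therefore equivalent to
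\begin{gather}\label{z}
z'=-\frac{i\,(\sigma(x)+\varepsilon_j(x))}{2x}\big(z+\bar ze^{-i\varphi_j(x)}\big).
\end{gather}
Here $\varepsilon_j$ is real and tends to $0$ at a rate that depends on $\sigma$ only through $\sup|\sigma|$.

\subsection{Fast and slow phases}

\begin{lem}\label{phase}
$(i)$ Let $n\in\Z^N\setminus\Lambda$, and let $\eta$ be real and locally absolutely continuous with $\eta'(x)=O(1/x)$. Then there is $\delta>0$ such that
\begin{gather*}
\int_X^Ye^{i(n\cdot\varphi(x)+\eta(x))}\frac{dx}x=O(X^{-\delta}),\qquad(Y\ge X\ge x_0).
\end{gather*}

$(ii)$ Let $n\in\Lambda$. There is a real number $\nu(n)$ such that
\begin{gather*}
n\cdot\big(\varphi(Xe^s)-\varphi(X)\big)\to\nu(n)s,\qquad(X\to\infty),
\end{gather*}
uniformly for bounded $s$. If $\alpha$ is not exceptional, then $\nu(n)=0$.
\end{lem}

\begin{proof}
Let $\psi=n\cdot\varphi$. The binomial series gives
\begin{gather*}
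x\psi'(x)=2\sum_{m\ge0}\binom{1/2}{m}p_m(n)\,x^{\delta_m},\qquad\delta_m=1+\frac\alpha2-m\alpha.
\end{gather*}
None of the binomial coefficients is zero, and $\delta_m>0$ exactly when $m<1/\alpha+1/2$.

If $n\notin\Lambda$, the first nonzero term has an exponent $\delta>0$. For large $x$ the function $e^{i\eta}/(x\psi')$ is then $O(x^{-\delta})$, and its derivative is $O(x^{-1-\delta})$. Integration by parts gives $(i)$.

If $n\in\Lambda$, only terms with $\delta_m\le0$ remain, so $x\psi'(x)$ tends to a limit $\nu(n)$. The limit is zero unless some $\delta_m$ vanishes, which means that $\alpha=2/(2m-1)$. This gives $(ii)$.
\end{proof}

\subsection{The lower bound in Theorem \ref{formula}}

Let $a(q)<\infty$ and $S\subset\mathcal E(q)$. For each $j$ take a nonzero real $L^2$ solution $u_j$ at the energy $E_j$, and let $z_j$ be the corresponding solution of \eqref{z}. Put $R_j=|z_j|$ and $\theta_j=\varphi_j+2\arg z_j$. Dividing \eqref{z} by $z_j$, we find
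\begin{gather}\label{polar}
(\log R_j^2)'=-\frac{\sigma+\varepsilon_j}{x}\sin\theta_j,\qquad(\theta_j-\varphi_j)'=O(1/x).
\end{gather}
In particular $R_j$ varies by a bounded factor on $[X,2X]$. By \eqref{u} we have $u_j^2=R_j^2(1+\cos\theta_j)/(2k_j)$. Lemma \ref{phase} $(i)$ with $n=e_j$ now shows that
\begin{gather*}
\int_X^{2X}u_j^2\,dx\gg R_j(X)^2X^{\tau}\int_X^{2X}(1+\cos\theta_j)\frac{dx}x\gg R_j(X)^2X^\tau
\end{gather*}
for large $X$. The left side tends to $0$, so $R_j(X)^2\le X^{-\tau}$ eventually. By \eqref{polar},
\begin{gather*}
\int_{x_0}^X\sigma\sin\theta_j\,\frac{dx}x\ge(\tau-o(1))\log X.
\end{gather*}
Let $\lambda\in\Delta$ attain the minimum that defines $\Phi(S)$, and put $f(\theta)=|\sum_j\lambda_j\sin\theta_j|$. Multiplying by $\lambda_j$ and summing, we get
\begin{gather}\label{low}
\tau\le a(q)\limsup_{X\to\infty}\frac1{\log X}\int_{x_0}^Xf(\theta(x))\frac{dx}x.
\end{gather}

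Let $f_G(\theta)=\int_Gf(\theta+g)\,dg$. The function $f-f_G$ is a uniform limit of trigonometric polynomials whose frequencies lie outside $\Lambda$. By Lemma \ref{phase} $(i)$ and \eqref{polar}, we may therefore replace $f$ by $f_G$ in \eqref{low}. Since $G$ contains the circle $\{t\one\}$ and $|\sin t|$ has mean value $2/\pi$,
\begin{gather}\label{circle}
f_G(\theta)=\frac2\pi\int_G\Big|\sum_j\lambda_je^{i(g_j+\theta_j)}\Big|\,dg\le\frac2\pi\Phi(S).
\end{gather}
Hence $a(q)\ge\pi\tau/(2\Phi(S))$, which is the required bound. \qed

\section{Construction of the potentials}

\subsection{Jensen's formula}

The right side of \eqref{z} is a real-linear function of $z$ with trace zero. So the map that carries a solution from one point to another has the form
\begin{gather*}
Mz=Az+B\bar z,\qquad|A|^2-|B|^2=1.
\end{gather*}
For such a map $\|M\|=\|M^{-1}\|=|A|+|B|$. We define
\begin{gather*}
\ell(M)=\log|A|=\log\cosh\log\|M\|,\qquad M^{[t]}z=Az+e^{it}B\bar z.
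\end{gather*}
Part $(iii)$ of the next lemma is the simplest form of the identity of Herman \cite{Herman} and Avila and Bochi \cite{AB}.

\begin{lem}\label{jensen}
For maps $M,M',T$ of this form,
\begin{align*}
(i)&\qquad\max(0,\log\|M\|-\log2)\le\ell(M)\le\log\|M\|,\\
(ii)&\qquad|\ell(M'T)-\ell(MT)|\le\log\|M'M^{-1}\|,\\
(iii)&\qquad\int_\T\ell(M^{[t]}T)\,dt=\ell(M)+\ell(T).
\end{align*}
\end{lem}

\begin{proof}
Part $(i)$ is clear. Part $(ii)$ holds because $\log\cosh$ is $1$-Lipschitz and the norm is submultiplicative. If $Tz=A'z+B'\bar z$, the coefficient of $z$ in $M^{[t]}Tz$ is $AA'+e^{it}B\overline{B'}$. Since $|BB'|<|AA'|$, Jensen's formula gives $(iii)$.
\end{proof}

\subsection{One interval}

Fix $a>0$. A real trigonometric polynomial $P(g)=\sum_n\widehat P(n)e^{in\cdot g}$ on $\T^N$ is called \emph{admissible} if
\begin{gather*}
|P(g)|\le a\qquad\text{and}\qquad P(g+\pi\one)=-P(g).
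\end{gather*}
The second condition says that $\widehat P(n)=0$ when $p_0(n)$ is even, and in particular when $n\in\Lambda$. Put
\begin{gather}\label{c}
c_j(P;s)=\sum_{n\in\Lambda}\widehat P(e_j+n)e^{i\nu(n)s}.
\end{gather}
For $L>0$, let $M_j(P,L)$ be the map $z(0)\mapsto z(L)$ for the equation
\begin{gather}\label{slow}
\frac{dz}{ds}=-\frac i2\,c_j(P;s)\,\bar z.
\end{gather}

\begin{lem}\label{block}
Let $P$ be admissible, let $L>0$ and $t\in\T$, and suppose that
\begin{gather*}
\sigma(x)=P\big(\varphi(x)-\varphi(X)+t\one\big),\qquad(X\le x<e^LX).
\end{gather*}
Then, as $X\to\infty$, the map $z(X)\mapsto z(e^LX)$ for \eqref{z} equals
\begin{gather*}
M_j(P,L)^{[t-\varphi_j(X)]}+o(1),
\end{gather*}
uniformly in $t$.
\end{lem}

\begin{proof}
Put $x=Xe^s$ and $t'=t-\varphi_j(X)$. Expand $P$ in its finite Fourier series and apply Lemma \ref{phase} to each term. Uniformly in $t$ and in $0\le s_1\le L$, this gives
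\begin{gather*}
\int_0^{s_1}\sigma\,ds=o(1),\qquad\int_0^{s_1}\big(\sigma e^{-i\varphi_j}-e^{it'}c_j(P;s)\big)\,ds=o(1).
\end{gather*}
Let $\mathcal A(s)$ be the coefficient matrix of \eqref{z} in the variable $s$. Let $\mathcal A_0(s)$ be that of \eqref{slow} with $c_j$ replaced by $e^{it'}c_j$. Both are bounded, and we have shown that $\int_0^{s_1}(\mathcal A-\mathcal A_0)\,ds=o(1)$.

The fundamental solutions with $Y(0)=Y_0(0)=I$ satisfy
\begin{gather*}
(Y_0^{-1}Y)'=Y_0^{-1}(\mathcal A-\mathcal A_0)Y.
\end{gather*}
The matrices $Y_0^{-1}$, $Y$ and their derivatives are bounded on $[0,L]$. So an integration by parts gives $Y(L)=Y_0(L)+o(1)$. Finally, the substitution $z\mapsto e^{it'/2}z$ shows that $Y_0(L)=M_j(P,L)^{[t']}$.
\end{proof}

\subsection{A sequence of intervals}

\begin{prop}\label{main}
Let $P_1,\dots,P_r$ be admissible and let $L_1,\dots,L_r>0$. If
\begin{gather}\label{gain}
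\sum_{l=1}^r\ell\big(M_j(P_l,L_l)\big)>\frac\tau2\sum_{l=1}^rL_l,\qquad(1\le j\le N),
\end{gather}
then $a_*(S)\le a$.
\end{prop}

\begin{proof}
Extend the sequence $(P_l,L_l)$ periodically to all $l\ge1$, and put $X_0=x_0$ and $X_l=e^{L_l}X_{l-1}$. Let $t_1,t_2,\dots$ be independent and uniformly distributed on $\T$. Define $\sigma=0$ on $[0,x_0)$ and
\begin{gather*}
\sigma(x)=P_l\big(\varphi(x)-\varphi(X_{l-1})+t_l\one\big),\qquad(X_{l-1}\le x<X_l).
\end{gather*}
Then $a(q)\le a$. It is enough to show, for each fixed $j$, that $E_j\in\mathcal E(q)$ almost surely.

Let $T_l$ be the map $z(X_0)\mapsto z(X_l)$ for \eqref{z}, and put
\begin{gather*}
U_l=M_j(P_l,L_l)^{[t_l-\varphi_j(X_{l-1})]},\qquad
D_l=\ell(U_lT_{l-1})-\ell(T_{l-1})-\ell\big(M_j(P_l,L_l)\big).
\end{gather*}
The map $T_{l-1}$ depends only on $t_1,\dots,t_{l-1}$. By Lemma \ref{jensen} $(ii)$ and $(iii)$, the $D_l$ are uniformly bounded martingale differences. Hence $D_1+\dots+D_l=o(l)$ almost surely. Lemma \ref{block} and Lemma \ref{jensen} $(ii)$ give $\ell(T_l)=\ell(U_lT_{l-1})+o(1)$. Summing, and using Lemma \ref{jensen} $(i)$, we obtain almost surely
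\begin{gather}\label{growth}
\log\|T_l\|=\kappa l+o(l),\qquad\kappa=\frac1r\sum_{m=1}^r\ell\big(M_j(P_m,L_m)\big)>0.
\end{gather}

A decaying solution now comes from the deterministic argument of Ruelle \cite{Ruelle}, which we recall. Let $v_l$ be a unit vector with $|T_lv_l|=\|T_l\|^{-1}$, and let $\omega_l\in[0,\pi/2]$ be the angle between the lines $\R v_l$ and $\R v_{l+1}$. The maps $T_{l+1}T_l^{-1}$ are uniformly bounded, so
\begin{gather*}
\|T_{l+1}\|\sin\omega_l\le|T_{l+1}v_l|\ll\|T_l\|^{-1}.
\end{gather*}
By \eqref{growth} the lines $\R v_l$ converge to a line $\R v$ with $|v|=1$, and the angle between $\R v_l$ and $\R v$ is at most $e^{-2\kappa l+o(l)}$. Consequently
\begin{gather*}
|T_lv|\le\|T_l\|^{-1}+\|T_l\|e^{-2\kappa l+o(l)}\le e^{-\kappa l+o(l)}.
\end{gather*}

Let $\bar L=(L_1+\dots+L_r)/r$, so that $\log X_l=\bar Ll+O(1)$. The solution of \eqref{z} with $z(X_0)=v$ satisfies $|z(x)|\le x^{-\kappa/\bar L+o(1)}$. By \eqref{u},
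\begin{gather*}
u(x)^2\le x^{-\alpha/2-2\kappa/\bar L+o(1)}.
\end{gather*}
Condition \eqref{gain} says that $2\kappa/\bar L>\tau=1-\alpha/2$. Thus $u\in L^2(0,\infty)$.
\end{proof}

\section{Proof of Theorem \ref{formula} and Theorem \ref{sharp}}

\subsection{The upper bound in Theorem \ref{formula}}

Suppose that $\alpha$ is not exceptional, and let $a>\pi\tau/(2\Phi(S))$. We must show that $a_*(S)\le a$. Since $\nu=0$, the coefficient \eqref{c} is the constant
\begin{gather*}
c_j(P)=\sum_{n\in\Lambda}\widehat P(e_j+n)=\int_GP(g)e^{-ig_j}\,dg.
\end{gather*}
The matrix of \eqref{slow} is then constant and symmetric, with eigenvalues $\pm|c_j(P)|/2$. Therefore
\begin{gather}\label{rate}
\ell\big(M_j(P,L)\big)\ge\tfrac12L|c_j(P)|-\log2.
\end{gather}

Let $\mathcal K\subset\R^N$ be the convex hull of the vectors $(|c_1(P)|,\dots,|c_N(P)|)$ with $P$ admissible. We claim that $\mathcal K$ meets $(\tau,\infty)^N$. If it does not, a hyperplane separates these two convex sets, and so there is $\lambda\in\Delta$ with
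\begin{gather}\label{sep}
\sum_j\lambda_j|c_j(P)|\le\tau\qquad\text{for all admissible }P.
\end{gather}
For this $\lambda$, choose $\beta$ to attain the maximum in the definition of $\Phi(S)$, and put $F(g)=\sum_j\lambda_j\cos(g_j+\beta_j)$. Averaging over the circle $\{t\one\}$ as in \eqref{circle}, we have $\int_G|F|\,dg\ge\frac2\pi\Phi(S)$.

Given $\epsilon>0$, Weierstrass' theorem provides an odd real polynomial $h$ with $|h(y)|\le1$ and $yh(y)\ge|y|-\epsilon$ on $[-1,1]$. Then $P=a\,h(F)$ is admissible, and
\begin{gather*}
\sum_j\lambda_j|c_j(P)|\ge\Re\sum_j\lambda_je^{-i\beta_j}c_j(P)=\int_GPF\,dg\ge a\Big(\frac2\pi\Phi(S)-\epsilon\Big).
\end{gather*}
For small $\epsilon$ this contradicts \eqref{sep}, and the claim follows.

Thus there are admissible $P_1,\dots,P_r$ and positive weights $\mu_l$ with sum $1$ such that $\sum_l\mu_l|c_j(P_l)|>\tau$ for every $j$. By \eqref{rate}, condition \eqref{gain} holds with $L_l=\mu_lL$ when $L$ is large. Proposition \ref{main} completes the proof. \qed

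\subsection{The extreme values of $\Phi$}

We use Kahane's theorem \cite{Kahane} on ultraflat polynomials. It provides, for each $N$, real numbers $\beta_1,\dots,\beta_N$ such that
\begin{gather}\label{kahane}
\max_{t\in\T}\Big|\sum_{j=1}^Ne^{i(jt+\beta_j)}\Big|\le(1+o(1))\sqrt N,\qquad(N\to\infty).
\end{gather}

\begin{lem}\label{Phi}
For every $0<\alpha<2$ and every set $S$ of $N$ energies,
\begin{gather*}
\frac{W_N}N\le\Phi(S)\le\frac1{\sqrt N}.
\end{gather*}
The first inequality is an equality if $\Lambda=\{0\}$. If $\alpha>2/3$ and $S$ is an arithmetic progression, then $\Phi(S)=(1+o(1))/\sqrt N$.
\end{lem}

\begin{proof}
The functions $e^{ig_j}$ are orthonormal on $G$. The upper bound follows from the Cauchy--Schwarz inequality, on taking $\lambda_j=1/N$.

For the lower bound, replace the maximum over $\beta$ by the mean over $\beta$. This gives $\Phi(S)\ge\min_\Delta W$, where
\begin{gather*}
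W(\lambda)=\int_{\T^N}\Big|\sum_j\lambda_je^{i\beta_j}\Big|\,d\beta.
\end{gather*}
Equality holds if $\Lambda=\{0\}$, since then $G=\T^N$. The function $W$ is convex and symmetric. So its minimum on $\Delta$ is $W(\one/N)=W_N/N$.

Finally, let $\alpha>2/3$ and let $E_1<\dots<E_N$ be an arithmetic progression. Only $m=0$ and $m=1$ occur in the definition of $\Lambda$, so $\Lambda=\{n:\sum n_j=\sum jn_j=0\}$. Hence $G$ consists of the points $g_j=t_0+jt$ with $t_0,t\in\T$. Take $\beta$ as in \eqref{kahane}. For every $\lambda\in\Delta$, orthonormality gives
\begin{gather*}
1=\int_G\Big(\sum_j\lambda_je^{i(g_j+\beta_j)}\Big)\Big(\sum_je^{-i(g_j+\beta_j)}\Big)dg
\le(1+o(1))\sqrt N\int_G\Big|\sum_j\lambda_je^{i(g_j+\beta_j)}\Big|\,dg.
\end{gather*}
Thus $\Phi(S)\ge(1-o(1))/\sqrt N$.
\end{proof}

\noindent{\em Proof of Theorem \ref{sharp}.} A rationally independent set has $\Lambda=\{0\}$, and no $\alpha>2/3$ is exceptional. Both parts now follow from Theorem \ref{formula} and Lemma \ref{Phi}. \qed

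\begin{example}
For $N=2$ we always have $\Lambda=\{0\}$, and $W_2=4/\pi$. So for the Stark operator one eigenvalue costs $\pi/4$, while any two eigenvalues cost exactly $\pi^2/8$.
\end{example}

\begin{prob}
Find the asymptotic size of $\inf_{\#S=N}a_*(S)$ for $\alpha\le2/3$, including the constant.
\end{prob}

\section{General exponents}

The lower bound in Theorem \ref{order} follows from Theorem \ref{formula} and Lemma \ref{Phi}. For the upper bound we must allow exceptional $\alpha$, where the coefficients \eqref{c} may depend on $s$. We truncate a sum with random phases, which is a device of de Leeuw, Kahane and Katznelson \cite{dLKK}. The truncation error is then small enough to be treated as a perturbation for at least half of the energies.

\subsection{Half of the energies}

\begin{lem}\label{half}
Let $J\subset\{1,\dots,N\}$ have $K\ge1$ elements. There are a subset $J'\subset J$ with $\#J'\ge K/2$, a number $L>0$ and admissible $P_1,\dots,P_r$ such that
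\begin{gather*}
\sum_{l=1}^r\ell\big(M_j(P_l,L)\big)>\frac a{400\sqrt K}\,rL,\qquad(j\in J').
\end{gather*}
\end{lem}

\begin{proof}
Put $F(g)=\sum_{j\in J}\cos g_j$ and $H=10\sqrt K$. Let $h_0(y)=\max(-H,\min(H,y))$. We have $|h_0(y)-y|\le y^2/(4H)$ and $\int_{\T^N}F^4\le3K^2/4$, so
\begin{gather*}
\int_{\T^N}(h_0(F)-F)^2\le\frac{3K}{6400}.
\end{gather*}
Approximating $h_0$, we find an odd real polynomial $h$ with $|h|\le H$ on $[-K,K]$ such that $Z=h(F)-F$ satisfies $\int_{\T^N}Z^2\le K/1600$. The cosets $e_j+\Lambda$ are disjoint. By Parseval's identity, the set $J'$ of those $j\in J$ for which
\begin{gather}\label{good}
\sum_{n\in\Lambda}|\widehat Z(e_j+n)|^2\le\frac1{800}
\end{gather}
has at least $K/2$ elements.

Let $b=a/H$ and $L=4/b$. For $\beta\in\T^N$, the polynomial $P_\beta(g)=b\,h(F(g+\beta))$ is admissible. Fix $j\in J'$. The only frequency of $F$ in $e_j+\Lambda$ is $e_j$, and hence
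\begin{gather*}
c_j(P_\beta;s)=be^{i\beta_j}\Big(\frac12+\rho(s,\beta)\Big),\qquad
\rho(s,\beta)=\sum_{n\in\Lambda}\widehat Z(e_j+n)e^{in\cdot\beta+i\nu(n)s}.
\end{gather*}
By \eqref{good} we have $\int_{\T^N}|\rho(s,\beta)|\,d\beta\le800^{-1/2}<1/25$ for every $s$. So the quantity
\begin{gather*}
I(\beta)=\frac b2\int_0^L|\rho(s,\beta)|\,ds
\end{gather*}
has mean less than $0.08$. It is therefore at most $0.16$ on a set of $\beta$ of measure at least $1/2$.

With $\rho$ replaced by $0$, equation \eqref{slow} would give a map $M^0$ of norm $e^{bL/4}=e$. Comparing the two Picard series term by term, we find
\begin{gather*}
\|M_j(P_\beta,L)-M^0\|\le e^{1+I(\beta)}-e.
\end{gather*}
If $I(\beta)\le0.16$, the right side is less than $1/2$. Then $\|M_j(P_\beta,L)\|>2$, and so $\ell(M_j(P_\beta,L))>\log(5/4)>1/5$. Since $\ell\ge0$,
\begin{gather*}
\int_{\T^N}\ell\big(M_j(P_\beta,L)\big)\,d\beta>\frac1{10}=\frac{aL}{400\sqrt K}.
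\end{gather*}
The integrand is continuous in $\beta$. So the same strict inequality holds, for all $j\in J'$ at once, for the average over a sufficiently fine finite grid in $\T^N$.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{order}}

Let $J_0=\{1,\dots,N\}$. As long as $J_m$ is nonempty, apply Lemma \ref{half} to it and put $J_{m+1}=J_m\setminus J_m'$. Then $\#J_m\le2^{-m}N$, so the process stops, and the sets $J_m'$ partition $\{1,\dots,N\}$. Step $m$ supplies a finite list of pairs $(P,L)$.

Form a single list by repeating each of these lists a suitable number of times. Since $\sum_{m\ge0}2^{-m/2}<4$, we can arrange that the pairs from step $m$ account for at least a fraction $2^{-m/2}/4$ of the total length $\sum_lL_l$. Let $j\in J_m'$. The pairs from the other steps contribute nonnegative terms, so
\begin{gather*}
\sum_l\ell\big(M_j(P_l,L_l)\big)>\frac a{400\sqrt{2^{-m}N}}\cdot\frac{2^{-m/2}}4\sum_lL_l=\frac a{1600\sqrt N}\sum_lL_l.
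\end{gather*}
For $a=800\,\tau\sqrt N=400(2-\alpha)\sqrt N$ this is condition \eqref{gain}. Proposition \ref{main} gives $a_*(S)\le a$. \qed

\begin{prob}
Does Theorem \ref{sharp} $(i)$ remain true for exceptional $\alpha$?
\end{prob}

\section{Boundary conditions}

As in \cite{Simon,Liu2}, boundary conditions can be matched by changing the potential on a bounded interval, which does not affect $a(q)$. We include a short proof. Taking all the angles below equal, we see that every upper bound in this paper is realized by eigenvalues of a single self-adjoint operator.

\begin{prop}
Let $S\subset\mathcal E(q)$ and let $\vartheta_1,\dots,\vartheta_N\in[0,\pi)$. One can change $q$ on a bounded interval so that, for each $j$, equation \eqref{eq} with $E=E_j$ has an $L^2$ solution with $u(0)=\sin\vartheta_j$ and $u'(0)=\cos\vartheta_j$.
\end{prop}

\begin{proof}
For $\xi\in\R^N$ with all $\xi_l>-\min_jE_j$, put $\Psi_j(\xi)=\sum_{l=1}^N\sqrt{\xi_l+E_j}$. The functions $y\mapsto(y+E_j)^{-1/2}$ are linearly independent. So the Jacobian of $\Psi=(\Psi_1,\dots,\Psi_N)$ is nonzero at some point, and $\Psi$ has a continuous local inverse on a closed ball $\mathcal B$. Let $y^0$ be the centre of $\mathcal B$.

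For large $X$, change $q$ on $[0,NX]$ so that $-x^\alpha+q(x)=-\xi_l$ for $(l-1)X\le x<lX$. Let $\Theta_j(\xi)$ be the Pr\"ufer angle at $x=NX$ of the solution with energy $E_j$ and initial angle $\vartheta_j$. It is continuous in $\xi$. On the $l$th interval the angle increases by $X\sqrt{\xi_l+E_j}$, with an error of at most $\pi$. Thus $\Theta(\xi)=X\Psi(\xi)+O_N(1)$.

The Pr\"ufer angles at $NX$ of the original $L^2$ solutions are defined modulo $\pi$. Represent them by a vector $\Theta^*=Xy^0+O_N(1)$. The continuous map
\begin{gather*}
y\mapsto y-\frac{\Theta(\Psi^{-1}(y))-\Theta^*}X=y^0+O_N(1/X)
\end{gather*}
sends $\mathcal B$ into itself when $X$ is large. By Brouwer's theorem it has a fixed point $y$. For $\xi=\Psi^{-1}(y)$ we have $\Theta(\xi)=\Theta^*$. So on $[NX,\infty)$ each solution with the prescribed initial values is a multiple of the original $L^2$ solution.
\end{proof}

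\end{document}
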